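# Short proofs of existence and finite speed of propagation for the fractional thin-film equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the existence theorem and the finite-speed theorem of De Nitti, Lisini, Segatti and Taranets. Solutions are obtained in a single limit from ordinary differential equations. Finite speed of propagation is then proved for every weak solution, using a pointwise identity and the sign of the error in the trapezoid rule.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain with outer normal $\nu$, let $A=-\Delta$ with Neumann conditions, and let $0<s<1$. We study
$$\partial_tu=\operatorname{div}(u^n\nabla p),\qquad p=A^su\qquad\text{in }\Omega_T=\Omega\times(0,T),$$
with no flux through $\partial\Omega$. Write $\|\cdot\|_r$ for the $L^r$ norm, and set
$$\mathcal H^r=D(A^{r/2}),\qquad [v]_r=\|A^{r/2}v\|_2,\qquad X=L^\infty(0,T;\mathcal H^s)\cap L^2(0,T;\mathcal H^{1+s}).$$
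The entropy is $G(z)=\int_1^z(z-y)y^{-n}\,dy$ for $z\ge0$, and $G(z)=+\infty$ for $z<0$.

**Theorem A (existence).** *Let $1\le n<\frac{d+2(1-s)}{(d-2s)_+}$, $T>0$, and $0\le u_0\in H^s(\Omega)$ with $\int G(u_0)<\infty$. There are $0\le u\in X\cap C([0,T];L^2)$ and $g\in L^2(\Omega_T;\mathbb R^d)$ with the following properties, where $p=A^su$ and $J=u^{n/2}g$.*

*(a) The functions $J$, $u^np$ and $u^{n-1}p\nabla u$ are integrable, and*
$$\int_\Omega u(t)\varphi=\int_\Omega u_0\varphi-\iint_{\Omega_t}J\cdot\nabla\varphi\qquad(\varphi\in C^\infty(\overline\Omega),\ 0\le t\le T),\tag{1}$$
$$J=\nabla(u^np)-nu^{n-1}p\nabla u.\tag{2}$$
*In particular, mass is conserved. For $v\in C_c^\infty(\overline\Omega\times[0,T))$ with $\partial_\nu v=0$,*
$$-\iint u\,\partial_tv=\iint u^np\,\Delta v+n\iint u^{n-1}p\,\nabla u\cdot\nabla v+\int u_0v(0).\tag{3}$$

*(b) For every $t\in[0,T]$,*
$$\int G(u(t))+\int_0^t[u]_{1+s}^2\le\int G(u_0),\qquad [u(t)]_s^2+2\iint_{\Omega_t}|g|^2\le[u_0]_s^2.$$

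*(c) If $n\ge2$, then $u(t)>0$ a.e. for every $t$, and $g=\nabla(u^{n/2}p)-\frac n2u^{n/2-1}p\nabla u$ in distributions.*

*(d) If $\sigma:=1+s-d/2>0$ and $n>2+d/\sigma$, then for a.e. $t$ we have $u(t)\in C^\sigma(\overline\Omega)$ and $\min u(t)>0$.*

*(e) $\partial_tu\in L^2(0,T;(W^{1,q})^*)$ for $q=\frac{4d}{2d-n(d-2s)_+}$, whenever $2\le q\le\infty$. If $(d,s)=(1,\frac12)$, read "every $q>2$" in place of $q=2$.*

This is the main existence result, Theorem 3.1, of [1]. The two provisos in (e) concern only $d=1$, and both are necessary. The formula for $q$ is negative when $n(1-2s)>2$. The value $q=2$ printed in [1] for $(d,s)=(1,\frac12)$ is false, as the Appendix shows.

**Theorem B (finite speed).** *Let $d<2+2s$ and $1<n<2$. Let $0\le u\in X\cap C([0,T];L^2)$ and $g\in L^2$ be any pair satisfying (1) and (2), with mass $M>0$. There is $c=c(d,s,n)>0$ such that, if $u_0=0$ on $B_\rho(x_0)\subset\Omega$, then*
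$$u(t)=0\ \text{ on }B_{\rho/2}(x_0)\qquad\text{for }t\le\min\{T,\ cM^{-n}\rho^{nd+2+2s}\}.$$
*If $\Omega=B_{R_0}$ and $\operatorname{supp}u_0\subset B_{r_0}$ with $r_0<R_0$, then on some interval $[0,T^*]$,*
$$\operatorname{supp}u(t)\subset B_{r_0+\rho(t)},\qquad \rho(t)=(M^nt/c)^{1/(nd+2+2s)}.$$

This contains Theorem 3.2 of [1], which assumes $1<n<\frac{s+2}{s+1}$. It also applies to the solutions constructed there, because (2) and (3) imply (1) by density. The waiting-time theorem of [1] is not treated here.

### Previous work

Existence for $d=1$ is due to Imbert and Mellet [3] and Tarhini [4]. Segatti and Vázquez [5] treated $n=1$ on $\mathbb R^d$. Propagation for $d=1$ was studied by De Nitti and Taranets [6].

The existence proof in [1] uses three mobility parameters, lifted initial data and a Galerkin scheme. It makes three successive passages to the limit through two intermediate PDEs. The propagation proof there localizes $G$ and argues by contradiction.

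The most recent work I know is by Segatti and Taranets [2]. For $d<2+2s$ and $n>\frac{2(s+1)}{4(s+1)-d}$, they state existence with the upper bound on $n$ raised by $\frac12$, and finite speed for $n<2$. They use power entropies, the same nested scheme and a contradiction argument. Their estimates are asserted only for limits of that scheme.

### What is new

* **One limit.** Galerkin solutions do not satisfy the entropy identity, which is why intermediate PDEs are normally introduced. Lemma 1 shows that the defect is negligible, so we pass directly from ODEs to the degenerate equation. One identity, (7), then gives all the flux formulas.
* **A direct propagation proof for all weak solutions.** The coercivity comes from the algebraic identity (11). No approximation scheme enters.

Regularizing mobility and entropy together goes back to Bernis and Friedman [7], Elliott and Garcke [8] and Grün [9]. For power entropies and their use in propagation problems when $s=1$, see [10–12].

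### Standard facts

We use Sobolev embeddings, interpolation, and compactness of $\mathcal H^r\subset\mathcal H^{r'}$ for $r>r'$. We have $\mathcal H^r\subset H^r(\Omega)$, with equality for $r\le1$, and $[v]_1=\|\nabla v\|_2$. For $r>3/2$, elements of $\mathcal H^r$ satisfy the Neumann condition.

Let $P_N$ be the orthogonal projection onto the span $V_N$ of the eigenfunctions $\phi_0,\dots,\phi_N$ of $A$. Then $P_N\to I$ strongly in each $\mathcal H^r$. Also, $\bigcup V_N$ is dense in $W^{1,r}$ for $2\le r<\infty$. Indeed, it is dense in $L^r$, and $(1+A)^{-1}$ maps $L^r$ onto $\{\varphi\in W^{2,r}:\partial_\nu\varphi=0\}$, which is dense in $W^{1,r}$.

## 2. Proof of Theorem A

**Lemma 1.** *Let $F\in C^1(\mathbb R)$ have bounded derivative, and let $K,\eta>0$. For all large $N$,*
$$\|\nabla(I-P_N)F(v)\|_2\le\eta\,(1+[v]_{1+s})\qquad\text{whenever }v\in\mathcal H^{1+s},\ \|v\|_2\le K.$$

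*Proof.* Since $P_N\to I$ uniformly on compact subsets of $H^1$, it suffices to show that the quotients $F(v)/(1+[v]_{1+s})$ form a precompact set in $H^1$. Take a sequence $v_j$.

If $[v_j]_{1+s}\to\infty$, the quotients tend to zero, because $\|F(v_j)\|_{H^1}\le C(1+[v_j]_{1+s}^{1/(1+s)})$. Otherwise, along a subsequence, $[v_j]_{1+s}$ converges and $v_j\to v$ in $H^1$ and a.e. Then $F(v_j)\to F(v)$ in $H^1$. ∎

**Lemma 2.** *On bounded subsets of $X$, the integral*
$$\iint_{\Omega_T}(1+|v|)^{n-1}\,(|v|+|\nabla v|)\,(|v|+|A^sv|)$$
*is bounded. In particular, so is $\iint|v|^{n+1}$.*

*Proof.* The hypothesis on $n$ reads $(n-1)(d-2s)<2$. If $d\ge2$, Sobolev's inequality bounds the three factors in
$$L^\infty_tL^d_x,\qquad L^2_tL_x^{2d/(d-2s)},\qquad L^2_tL_x^{2d/(d-2+2s)},$$
and Hölder's inequality applies.

If $d=1$, the product of the last two factors is bounded in $L^2_tL^1_x$, since
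$$\|v\|_{\mathcal H^1}\|v\|_{\mathcal H^{2s}}\le C\|v\|_{\mathcal H^s}\|v\|_{\mathcal H^{1+s}}.\tag{4}$$
Choose $\theta\in(0,1)$ with $\theta>\frac12-s$ and $(n-1)\theta\le1$. Then $\|v\|_\infty\le C\|v\|_{\mathcal H^s}^{1-\theta}\|v\|_{\mathcal H^{1+s}}^\theta$ bounds the first factor in $L^2_tL^\infty_x$. ∎

**Step 1: the ODEs.** For integers $k\ge2$ and $z\in\mathbb R$, put
$$m_k(z)=\min\{k,\max\{z,1/k\}\}^n,\qquad G_k(z)=\int_1^z\frac{z-y}{m_k(y)}\,dy\ge0.$$
Let $u_k(t)\in V_N$ solve
$$\int\partial_tu_k\,\varphi=-\int m_k(u_k)\nabla p_k\cdot\nabla\varphi\quad(\varphi\in V_N),\qquad p_k=A^su_k,\qquad u_k(0)=P_Nu_0.$$
This is a locally Lipschitz ODE. Set $g_k=\sqrt{m_k(u_k)}\,\nabla p_k$. Testing with $1$ and $p_k$ gives conservation of mass and
$$[u_k(t)]_s^2+2\iint_{\Omega_t}|g_k|^2\le[u_0]_s^2.\tag{5}$$
So the solution is global, and $\|u_k(t)\|_2\le K$ with $K$ independent of $k$ and $N$.

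Now fix $N=N_k\ge k$ so large that Lemma 1 holds with $F=G_k'$ and $\eta=k^{-1-n/2}$, and that $\int G_k(P_Nu_0)\le\int G_k(u_0)+1/k$. The latter is possible because $G_k''$ is bounded. Testing with $P_NG_k'(u_k)$ gives
$$\frac d{dt}\int G_k(u_k)+[u_k]_{1+s}^2=\int\sqrt{m_k(u_k)}\,g_k\cdot\nabla(I-P_N)G_k'(u_k)\le\frac1k\|g_k\|_2\,(1+[u_k]_{1+s}).$$
For $z>0$ we have $1/m_k(z)\le z^{-n}+k^{-n}$, hence $G_k(z)\le G(z)+k^{-n}(z-1)^2$. Using (5), we obtain
$$\int G_k(u_k(t))+\Big(1-\frac1k\Big)\int_0^t[u_k]_{1+s}^2\le\int G(u_0)+\frac Ck.\tag{6}$$

**Step 2: the limit.** By (5) and (6), $u_k$ is bounded in $X$. By Lemma 2, $\sqrt{m_k(u_k)}$ is bounded in $L^{2+2/n}(\Omega_T)$. Thus the fluxes $\sqrt{m_k(u_k)}\,g_k$ are bounded in $L^{(2n+2)/(2n+1)}(\Omega_T)$, and each Fourier coefficient of $u_k$ is equicontinuous in time. By (5), the Fourier tails are uniformly small in $L^2$.

The Arzelà–Ascoli theorem gives a subsequence with $u_k\to u$ in $C([0,T];L^2)$ and a.e., where $u\in X$. Since $1$ and $2s$ are less than $1+s$, interpolation gives
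$$\nabla u_k\to\nabla u,\qquad p_k\to p=A^su\qquad\text{strongly in }L^2(\Omega_T).$$
We may also assume $g_k\rightharpoonup g$ in $L^2(\Omega_T)$.

Fatou's lemma in the definition of $G_k$ shows that $\liminf G_k(z_k)\ge G(z)$ whenever $z_k\to z\in\mathbb R$. So (5) and (6) yield (b) by lower semicontinuity. Finiteness of $\int G(u(t))$ forces $u(t)\ge0$. If $n\ge2$, then $G(0)=\infty$, so $u(t)>0$ a.e.

By Vitali's theorem, $\sqrt{m_k(u_k)}\to u^{n/2}$ in $L^2(\Omega_T)$, so the fluxes converge weakly to $J$. This proves (1) for $\varphi\in\bigcup V_N$, and by density for $\varphi\in W^{1,2n+2}$.

Sobolev's inequality gives $u^{n/2}\in L^\infty_tL^r_x$ with $1/r=n(d-2s)_+/(4d)$, or with any finite $r$ if $d=2s$. Now (1) and Hölder's inequality give (e), with $1/q=1/2-1/r$.

**Step 3: the flux.** Let $b\in C_c^1(0,\infty)$, and let $\xi$ be a smooth field on $\overline{\Omega_T}$ with $\xi\cdot\nu=0$. For large $k$ we have $m_k(z)=z^n$ on $\operatorname{supp}b$, so $b(u_k)\nabla p_k=b(u_k)u_k^{-n/2}g_k$. Integrate by parts against $\xi$ and let $k\to\infty$. All the functions of $u_k$ that occur are bounded and continuous, so
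$$\iint b(u)u^{-n/2}g\cdot\xi=-\iint p\,\big(b(u)\operatorname{div}\xi+b'(u)\nabla u\cdot\xi\big).\tag{7}$$

Take $b(z)=z^a\chi(j^{-1}\log z)$, where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. Here either $a=n$, or $a=n/2$ and $n\ge2$. Then $|b|+z|b'|\le Cz^a$ uniformly in $j$. Recall that $\nabla u=0$ a.e. on $\{u=0\}$, and that this set is null if $n\ge2$. By Lemma 2 and dominated convergence, (7) holds for $b(z)=z^a$.

The case $a=n$ gives (2). Taking $\xi=\nabla v$ and using (1), it also gives (3). The case $a=n/2$ completes (c).

**Step 4: positivity.** Suppose $\sigma>0$. For a.e. $t$, the function $u(t)\in\mathcal H^{1+s}$ is continuous. By the product rule, (2) implies
$$\nabla p=u^{-n/2}g\qquad\text{on the open set }\{u(t)>0\}.\tag{8}$$

Under the hypothesis of (d), choose $\sigma'<\sigma$, $\sigma'\ne1$, with $(n-2)\sigma'>d$. If $u(x_0,t)=0$, then $u(x,t)\le C|x-x_0|^{\sigma'}$. When $\sigma'>1$, this uses that $d=1$ and $u_x(x_0,t)=0$, by minimality or the Neumann condition. Hence $\int u(t)^{2-n}=\infty$, contradicting (b).

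Finally, $\mathcal H^{1+s}\subset C^\sigma$ unless $\sigma=1$, that is, $(d,s)=(1,\frac12)$. In that case positivity and (8) give $p(t)\in H^1$, so $u(t)\in\mathcal H^2\subset C^1$. Theorem A is proved. ∎

## 3. Proof of Theorem B

From Section 2 we use only the interpolation inequality (4) and the consequence (8) of (2). Put
$$\alpha=1-\tfrac n2,\qquad\beta=1+\tfrac n2,\qquad L=(-\Delta)^s\ \text{on }\mathbb R^d.$$
The positive constants $c,C,\kappa$ depend only on $d,s,n$ and may change from line to line. Constants $C_*$ may also depend on $\Omega$ and on cutoff functions.

### 3.1 A chain rule

**Lemma 3.** *For $\psi\in C_c^1(\Omega)$, the function $t\mapsto\int\psi u^{1+\alpha}$ is absolutely continuous, and*
$$\frac1{1+\alpha}\frac d{dt}\int\psi u^{1+\alpha}=-I_\psi,\qquad I_\psi:=\int g\cdot(\alpha\psi\nabla u+u\nabla\psi).$$

*Proof.* Extend $u$ and $g$ by zero. Mollify at scale $\varepsilon\le1$ with the probability density $\omega=ce^{-\sqrt{1+|x|^2}}$, and set $U=u_\varepsilon+\eta$ with $0<\eta<1$. Then $|\nabla U|\le U/\varepsilon$, and (1) gives $\partial_tU=\operatorname{div}J_\varepsilon$. Hence
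$$\frac1{1+\alpha}\frac d{dt}\int\psi U^{1+\alpha}=-\int U^{-n/2}J_\varepsilon\cdot(\alpha\psi\nabla U+U\nabla\psi).$$
Since $n<2$, we have $(u(y)/U(x))^{n/2}\le1+|u(y)-u_\varepsilon(x)|/U(x)$. So the last integrand is bounded in absolute value by
$$C_*\int\omega_\varepsilon(x-y)\,|g(y)|\,\Big(U(x)+|\nabla U(x)|+\frac{|u(y)-u_\varepsilon(x)|}\varepsilon\Big)\,dy.$$

For all $h\in\mathbb R^d$ we have $\|u(\cdot+h)-u\|_{L^2(\operatorname{supp}\psi)}\le C_*|h|\,\|u\|_{H^1(\Omega)}$. By Cauchy–Schwarz, the integral of the last display over $\operatorname{supp}\psi$ is therefore at most $C_*\|g\|_2(1+\|u\|_{H^1})$, which is integrable in time.

For a.e. $t$, $u(t)$ is bounded, so $J_\varepsilon\to J$ and $\nabla U\to\nabla u$ in $L^2(\operatorname{supp}\psi)$. Integrate in time, and let $\varepsilon\to0$ and then $\eta\to0$ by dominated convergence. ∎

### 3.2 Coercivity from the trapezoid rule

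For $a,b\ge0$ define
$$\Theta_f(a,b)=\int_a^bf-\tfrac12(b-a)(f(a)+f(b)),\qquad e_j(a,b)=(a+b)^{\beta+1-j}|a-b|^j,$$
with $e_j(0,0)=0$. If $f$ is concave, then $(b-a)\Theta_f\ge0$. Homogeneity and the formula $\Theta_f=-\frac12\int_a^b(z-a)(b-z)f''(z)\,dz$ give
$$(b-a)\Theta_{z^{\beta-1}}\ge ce_4,\qquad|\Theta_{z^\beta}|\le Ce_3,\qquad 0\le(a^\beta-b^\beta)(a-b)\le Ce_2.\tag{9}$$
With $B_\infty=\mathbb R^d$, our dissipation is
$$D_r(v)=\iint_{B_r\times B_r}\frac{e_4(v(x),v(y))}{|x-y|^{d+2+2s}}\,dx\,dy.$$

**Lemma 4.** *Let $0\le v\in H^{1+s}(\mathbb R^d)$ have compact support. Suppose that on $\{v>0\}$ the distribution $\nabla Lv$ is a function with $v^{\beta-1}\nabla Lv\in L^2$. Then*
$$\int_{\{v>0\}}\nabla Lv\cdot\nabla v^\beta\ge cD_\infty(v).$$

*Proof.* Let $f(z)=\min\{z/\varepsilon,\beta z^{\beta-1}\}$ and $F(z)=\int_0^zf$. The function $f$ is nonnegative, concave and Lipschitz.

Since $d<2+2s$, we have $v\in W^{1,r}$ for some $r>\max\{2,d\}$. Multiplication by an element of $W^{1,r}$ is bounded on $L^2$ and $H^1$, hence on $H^s$. Therefore $F(v)\in H^{1+s}$, and $(f(v)-\eta)_+\nabla v\to\nabla F(v)$ in $H^s$ as $\eta\to0$. These fields have compact support in $\{v>0\}$. So the integral of $\nabla Lv\cdot\nabla F(v)$ over that set equals the $H^{-s}$–$H^s$ pairing.

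Set $R_hv=v(\cdot+h)-v-h\cdot\nabla v$. Since $\int|e^{ih\cdot\xi}-1-ih\cdot\xi|^2|h|^{-d-2-2s}dh=c|\xi|^{2+2s}$, Plancherel's theorem gives
$$\int_{\{v>0\}}\nabla Lv\cdot\nabla F(v)=c\iint R_hv\;R_h(F(v))\,\frac{dx\,dh}{|h|^{d+2+2s}}.\tag{10}$$

Write $a=v(x)$ and $b=v(x+h)$, and let a prime denote $h\cdot\nabla_x$. The sum of the products in (10) at $(x,h)$ and at $(x+h,-h)$ is
$$\begin{aligned}&(b-a-a')\big(F(b)-F(a)-f(a)a'\big)+(b-a-b')\big(F(b)-F(a)-f(b)b'\big)\\&\quad=f(a)(b-a-a')^2+f(b)(b-a-b')^2+2(b-a)\Theta_f(a,b)-2\big(\Theta_F(a,b)\big)'.\end{aligned}\tag{11}$$
To check this, use
$$2\partial_a\Theta_F=F(b)-F(a)-f(a)(b-a),\qquad2\partial_b\Theta_F=F(b)-F(a)-f(b)(b-a),$$
whose sum is $2\Theta_f$.

The first two terms on the right of (11) are nonnegative, and the last integrates to zero in $x$. So (10) is at least $c\iint(b-a)\Theta_f(a,b)|h|^{-d-2-2s}\,dx\,dh$. Let $\varepsilon\to0$, using dominated convergence on the left, and Fatou's lemma and (9) on the right. ∎

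### 3.3 Localization

Equations (1) and (2) are preserved when $u$ is replaced by
$$M^{-1}\rho^d\,u(x_0+\rho x,\ M^{-n}\rho^{nd+2+2s}t),$$
with $g$ and $\Omega$ rescaled accordingly. So assume $M=1$, $B_1\subset\Omega$, and $u_0=0$ on $B_1$.

Let $\frac12\le r<R<1$ and $\delta=(R-r)/4$. Let $\zeta$ be the fourth power of a standard cutoff that equals $1$ on $B_r$ and is supported in $B_{r+\delta}$. Then $\zeta$, $\zeta^\beta$ and $\psi:=\zeta^{\beta+1}$ have $C^4$ norms at most $C\delta^{-4}$.

**Lemma 5.** *We have $D_r(u)\in L^1(0,T)$. For a.e. $t$ and all $\eta\in(0,1)$,*
$$I_\psi\ge cD_r(u)-C\delta^{-\kappa}\Big(\eta D_R(u)+\eta^{-3}\int_{B_R}(u^\beta+u^{\beta+1})\Big).$$

*Proof.* **Passing to the whole space.** Let $w=\chi u$, where $\chi\in C_c^\infty(B_R;[0,1])$ equals $1$ on $B_{r+3\delta}$. On that ball, the semigroup formula for fractional powers gives
$$\tilde p:=p-Lw=c\int_0^\infty Z(\tau)\,\tau^{-1-s}d\tau,\qquad Z(\tau)=e^{\tau\Delta}w-e^{-\tau A}u.$$
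Extended by zero to $\tau\le0$, the function $Z$ solves the heat equation on $B_{r+3\delta}\times\mathbb R$, and $\|Z(\tau)\|_1\le2$.

Interior derivatives of a solution of the heat equation are bounded by its $L^1$ norm on a parabolic cylinder, times a negative power of the radius [13, §2.3.3]. Applying this to $Z$ and $\partial_\tau Z$ gives $\|Z(\tau)\|_{C^2(B_{r+2\delta})}\le C\delta^{-\kappa}\min\{1,\tau\}$. Hence $\|\tilde p\|_{C^2(B_{r+2\delta})}\le C\delta^{-\kappa}$.

**Splitting $I_\psi$.** Let $L_\varepsilon$ be $L$ composed with an even, compactly supported mollifier, and let $L_0=L$. Set $v=\zeta u=\zeta w$ and $Q_\varepsilon=\zeta\nabla L_\varepsilon w-\nabla L_\varepsilon v$. The symbol of $\nabla L_\varepsilon$ has gradient at most $C|\xi|^{2s}$, uniformly in $\varepsilon\ge0$. Hence, with $\langle\xi\rangle=1+|\xi|$,
$$|\widehat{Q_\varepsilon}|\le C\big(\langle\xi\rangle^{1+2s}|\hat\zeta|\big)*\big(\langle\xi\rangle^{2s}|\hat w|\big),\qquad\|Q_\varepsilon\|_2\le C_*\|w\|_{H^{2s}}.$$
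In particular $Q_\varepsilon\rightharpoonup Q_0$ in $L^2$.

Put $c_1=\alpha/\beta$ and $c_2=n+1$. By (8),
$$I_\psi=\int_{\{v>0\}}\nabla p\cdot(c_1\zeta\nabla v^\beta+c_2v^\beta\nabla\zeta)=c_1\int_{\{v>0\}}\nabla Lv\cdot\nabla v^\beta+S_0+\tilde S,$$
where
$$S_\varepsilon=c_1\int Q_\varepsilon\cdot\nabla v^\beta-c_2\int L_\varepsilon w\,\operatorname{div}(v^\beta\nabla\zeta),\qquad\tilde S=\int v^\beta\big(c_2\nabla\zeta\cdot\nabla\tilde p-c_1\operatorname{div}(\zeta\nabla\tilde p)\big).$$
The integration by parts on $\{v>0\}$ is justified by approximating $v^\beta$ with $(v^\beta-1/j)_+$.

On $\{v>0\}$ we have $v^{\beta-1}\nabla Lv=\zeta^\beta g-v^{\beta-1}(\zeta\nabla\tilde p+Q_0)\in L^2$. So Lemma 4 gives
$$cD_r(u)\le I_\psi+|S_0|+|\tilde S|,\qquad|\tilde S|\le C\delta^{-\kappa}\int_{B_R}u^\beta.$$
By (4) and $\mathcal H^{1+s}\subset L^\infty$, we have $|S_0|\le C_*\|u\|_{\mathcal H^s}\|u\|_{\mathcal H^{1+s}}^\beta$. Since $\beta<2$, it follows that $D_r(u)\in L^1(0,T)$. As $S_\varepsilon\to S_0$, it remains to estimate $S_\varepsilon$ uniformly for $\varepsilon>0$.

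**The cutoff error.** The operator $L_\varepsilon$ is convolution with a smooth even kernel $k$. By scaling, $|\nabla^jk(h)|\le C|h|^{-d-2s-j}$ for $j\le2$, uniformly in $\varepsilon$. Integration by parts gives $S_\varepsilon=\iint K(x,y)\,w(x)^\beta w(y)$, where
$$K(x,y)=\zeta(x)^\beta\Big(c_1(\zeta(y)-\zeta(x))\Delta k(x-y)+(c_2-c_1)\nabla\zeta(x)\cdot\nabla k(x-y)\Big).$$
Since $\Delta k$ is even and $\nabla k$ is odd,
$$|K(x,y)|\le\frac{C\delta^{-\kappa}}{|x-y|^{d+1+2s}},\qquad|K(x,y)+K(y,x)|\le\frac{C\delta^{-\kappa}}{|x-y|^{d+2s}}.$$
The marginals $\int K\,dx$ and $\int K\,dy$ are linear combinations of $\zeta^\beta L_\varepsilon\Delta\zeta$, $\zeta L_\varepsilon\Delta\zeta^\beta$ and $L_\varepsilon\Delta\psi$. They are therefore bounded by $C\delta^{-\kappa}$.

With $a=w(x)$ and $b=w(y)$, insert the identity
$$a^\beta b=\frac{\beta a^{\beta+1}+b^{\beta+1}}{\beta+1}-\tfrac12(a^\beta-b^\beta)(a-b)-\Theta_{z^\beta}(a,b).$$
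The first term involves only the marginals of $K$, and the second only its symmetric part. By (9),
$$|S_\varepsilon|\le C\delta^{-\kappa}\Big(\int w^{\beta+1}+\sum_{j=2,3}\iint\frac{e_j(a,b)}{|x-y|^j}\,\frac{dx\,dy}{|x-y|^{d-2+2s}}\Big),$$
where only pairs with $x$ or $y$ in $B_{r+\delta}$ are included.

Pairs with $|x-y|\ge\delta$ contribute at most $C\delta^{-\kappa}\int w^{\beta+1}$, since $e_j\le e_0$. For the other pairs, both points lie in $B_{r+2\delta}$, where $w=u$. There Young's inequality gives
$$\frac{e_j}{|x-y|^j}\le\eta\,\frac{e_4}{|x-y|^4}+\eta^{-3}e_0\qquad(j=2,3).$$
As $|h|^{-d+2-2s}$ is locally integrable, the lemma follows. ∎

### 3.4 Absorption and iteration

**Lemma 6.** *Let $Y=\int_{B_R}u^{1+\alpha}$ and $\mu=\frac{n-1}{4-n}>0$. For $0<\varepsilon\le1$,*
$$\int_{B_R}(u^\beta+u^{\beta+1})\le C\varepsilon D_R(u)+C\varepsilon^{-2}\min\{1,Y^{1+\mu}\}.$$

*Proof.* Let $m=\int_{B_R}u\le1$; we may assume $m>0$. Put $\ell^d=\varepsilon\sqrt m$ and $\lambda=C_1\sqrt m/\varepsilon$. By Chebyshev's inequality, $|B_R\cap\{u>\lambda/2\}|\le2\ell^d/C_1$. Fix $C_1=C_1(d)$ large. Then, for each $x\in B_R$, we have $u\le\lambda/2$ on a subset of $B_R\cap B_\ell(x)$ of measure at least $c\ell^d$.

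If $u(x)>\lambda$, then $e_4(u(x),u(y))\ge cu(x)^{\beta+1}$ for $y$ in this subset. Since $\ell^{2+2s}\le\ell^d$,
$$\int_{B_R\cap\{u>\lambda\}}(u^\beta+u^{\beta+1})\le C(1+\lambda^{-1})\ell^{2+2s}D_R(u)\le C\varepsilon D_R(u).$$
The set $\{u\le\lambda\}$ contributes at most $(1+\lambda)\min\{\lambda^{n/2}m,\ \lambda^{n-1}Y\}$. Now use $m\le1$ and $m\le CY^{1/(1+\alpha)}$. ∎

Define the finite, nondecreasing function
$$E(r)=\sup_{t\le T}\int_{B_r}u(t)^{1+\alpha}+\int_0^TD_r(u)\,dt,\qquad\tfrac12\le r<1.$$
Combine Lemmas 3, 5 and 6, choosing first $\eta$ and then $\varepsilon$ to be small multiples of powers of $\delta$. Since $u_0=0$ on $B_1$, we get
$$E(r)\le\tfrac12E(R)+C(R-r)^{-\kappa}\,T\min\{1,E(R)^{1+\mu}\}.$$

We use two elementary iteration facts [14, Lemmas 6.1 and 7.1].

* If a bounded $E\ge0$ satisfies $E(r)\le\frac12E(R)+\Lambda(R-r)^{-\kappa}$ for all $r<R$ in $[a,b]$, then $E(a)\le C_\kappa\Lambda(b-a)^{-\kappa}$.
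* If $0\le y_{j+1}\le C2^{\kappa j}y_j^{1+\mu}$ and $y_0$ is small in terms of $C,\kappa,\mu$, then $y_j\to0$.

The first gives
$$E(r)\le C(R-r)^{-\kappa}\,T\min\{1,E(R)^{1+\mu}\},$$
and in particular $E(3/4)\le CT$. The second, with $y_j=E(\frac12+2^{-j-2})$, gives $E(1/2)=0$ if $T\le c$. This is the first assertion of Theorem B.

For the second assertion, take $t>0$ so small that $\rho=\rho(t)$ satisfies $r_0+2\rho\le R_0$. Apply the first assertion at every $x_0$ with $|x_0|=r_0+\rho$. Then $u$, and hence $J$, vanishes on the shell $r_0+\rho/2<|x|<r_0+3\rho/2$ up to time $t$. In (1), choose $\varphi$ equal to $0$ inside this shell and $1$ outside it. This shows that there is no mass outside the shell. ∎

## Appendix. The value $q=2$ fails for $(d,s)=(1,\frac12)$

This appendix only justifies the wording of Theorem A(e). Let $\Omega=(0,1)$, $s=\frac12$ and $n\ge1$. Suppose that every admissible datum has a solution satisfying (a), (b) and $\partial_tu\in L^2(0,T;(H^1)^*)$. By (1), such a solution has $J\in L^2(\Omega_T)$.

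Fix $U\in H^{1/2}$ with $U\ge1$ and $U(x)\to\infty$ as $x\to0$, for example $U=\log\log(e^e/x)$. For $j\ge1$, choose $\chi_j\in C_c^\infty(\{U>2j\})$ with $\|\chi_j\|_2=1$. For $\lambda$ large in terms of $j$, put
$$\xi=\chi_j\sin\lambda x,\qquad\tau=j^{-n}\lambda^{-3},\qquad\ell_j(f)=-\int f\,A^{1/2}\xi'.$$

Let $u$ be such a solution with $u_0\ge U$. Below, $C_u$ depends only on $u$, and $C_j$ only on $j$. Interpolation between $(H^1)^*$ and $H^{1/2}$ gives $\|u(t)-u_0\|_2\le C_ut^{1/6}$. By (b) and convexity,
$$\int_0^\tau[u]_{3/2}^2\le\int G'(u_0)(u_0-u(\tau))\le C_u\tau^{1/6}.$$
For $t\le\tau$, (1) gives
$$|\ell_j(u(t))-\ell_j(u_0)|\le C_u\tau^{1/2}\|\xi'''\|_2\le C_u\tau^{1/2}\lambda^3.$$

Let $\theta(z)=\min\{1,(2-z/j)_+\}$. On $\operatorname{supp}\chi_j$ we have $\theta(u)\le|u-u_0|$. So for $t\le\tau$,
$$\|\theta(u)\xi\|_{H^{1/2}(\mathbb R)}\le C\|\theta(u)\chi_j\|_{H^{1/2}(\mathbb R)}+C\lambda^{1/2}\|\theta(u)\chi_j\|_2\le C_uC_j.$$
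In $\ell_j(u(t))=\langle p_x,\xi\rangle$, split $\xi=(1-\theta(u))\xi+\theta(u)\xi$. Using (8) for the first part gives
$$|\ell_j(u(t))|\le j^{-n}\|J(t)\|_2+C_uC_j[u(t)]_{3/2}.$$
Averaging over $(0,\tau)$, we find
$$|\ell_j(u_0)|\le C_u\big(j^{-n/2}\lambda^{3/2}+C_j\lambda^{5/4}\big).$$

Fix $\lambda=\lambda_j$, independently of $u$, so large that the first term dominates. Then the functionals $j^{n/2}\lambda_j^{-3/2}\ell_j$ are bounded at each $u_0\in H^{1/2}$ with $u_0\ge U$. They are therefore bounded at every $f=(U+f_+)-(U+f_-)\in H^{1/2}$.

However, $\|\ell_j\|\ge c[\xi']_{1/2}\ge c[\xi']_1^{3/2}[\xi']_2^{-1/2}\ge c\lambda_j^{3/2}$, so their norms tend to infinity. This contradicts the uniform boundedness principle. ∎
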